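\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\proofof#1{\medskip\noindent{\bf Proof of #1:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\p{\mathcal{P}}
\def\F{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\pY{\mathcal{Y}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\G{{\rm G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{One martingale for the fragmentation\\ of an infinite recursive tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Baur and Bertoin proved that when the edges of an infinite recursive tree
  are removed at independent exponential times, the root-cluster has a
  Mittag-Leffler weight whose logarithm is a process of Ornstein-Uhlenbeck
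  type. We give a short proof based on a single martingale, indexed by the
  number of vertices. It yields at once the existence of the weight, its
  law and its Markov property, and the driving L\'evy process then appears
  as a limit of random walks. Neither Yule processes nor the splitting
  property of recursive trees are used. The same approach recovers the
  generator of the partition-valued process and the branching property of
  the weights. It also shows that the weight of the root-cluster exists at
  all times simultaneously.
\end{abstract}

\section{Introduction}

The aim of this note is to explain, as directly as possible, why an
Ornstein-Uhlenbeck type process arises in the destruction of a random
recursive tree.

The model is the following. Put $[n]=\{1,\ldots,n\}$ and let $u_i,\epsilon_i$,
$i\geq 2$, be independent variables, with $u_i$ uniform on $[i-1]$ and
$\epsilon_i$ standard exponential. The edges $\{i,u_i\}$ form a tree $\T$ on
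$\N=\{1,2,\ldots\}$, and the edge $\{i,u_i\}$ is erased at time $\epsilon_i$.
The components that remain at time $t$ form a partition $\Pi(t)$ of $\N$. We
write $\Pi_1(t)$ for the block containing the root $1$, and
$$N_n(t)=\#\left(\Pi_1(t)\cap[n]\right).$$
The central result of Baur and Bertoin~\cite{BB}, Theorem~\ref{T2} below,
states that $n^{-\e^{-t}}N_n(t)$ converges to a Mittag-Leffler variable
$X_1(t)$, that $X_1$ is a Markov process, and that $\ln X_1$ is of
Ornstein-Uhlenbeck type.

In~\cite{BB}, each of these assertions has its own argument. The limit is
obtained by embedding $\T$ in a Yule process, or alternatively from the link
with the Bolthausen-Sznitman coalescent found by Goldschmidt and
Martin~\cite{GM}. The Markov property is inherited from that of $\Pi$, which
rests on the splitting property of recursive trees. Finally, $\ln X_1$ is
compared with an Ornstein-Uhlenbeck type process constructed separately. On
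the side of the coalescent, M\"ohle~\cite{Mo} proved weak convergence of the
rescaled number of blocks to the same process; see Kukla and
M\"ohle~\cite{KM} for a shorter proof and M\"ohle and Vetter~\cite{MV} for
extensions. We also refer to Janson~\cite[Example 14.6]{Ja} for the fixed-time
limit in the setting of triangular urns, and to Shi~\cite{Shi} for a general
theory of Ornstein-Uhlenbeck type growth-fragmentations.

Our approach is to freeze finitely many times and let the tree grow. Set
$\F_n=\sigma(u_i,\epsilon_i: i\leq n)$. The path between two vertices of $[n]$
stays in $[n]$, so the restriction $\Pi(t)_{\mid[n]}$ is $\F_n$-measurable.
The vertex $n+1$ joins a block $C$ of this restriction exactly when
$u_{n+1}\in C$ and $\epsilon_{n+1}>t$. Therefore
\begin{equation}\label{join}
\P\left(n+1\hbox{ joins $C$ at time }t\mid\F_n\right)=\e^{-t}\,\#C/n.
\end{equation}
This is all that the proof of Theorem~\ref{T2} uses about the tree. It shows
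that a certain product of gamma ratios, with one factor for each time
interval, is a martingale in $n$, and the limit of this martingale gives the
joint law of the weights in factorized form.

Two precursors should be acknowledged. With a single factor, the martingale is
classical: it is the likelihood ratio used by Pitman~\cite[Theorem 3.8]{Pi}
for two-parameter partitions, and related moment computations appear
in~\cite{Be,MT}. With several factors, the formula for its mean is, up to a
change of parameters, the moment formula of M\"ohle~\cite[Section 3]{Mo}, who
derived it from the Markov property in $t$ and a spectral decomposition. The
point of the present note is that the whole product is a martingale in $n$.
The Markov property in $t$ then becomes a conclusion rather than an
ingredient.

The plan is as follows. Section 2 treats the process $\Pi$. Section 3.1
contains the proof of the main result, Theorem~\ref{T2}; it depends only
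on~\eqref{join} and can be read first. Section 3.2 deals with the other
blocks, and Section 3.3 answers a question raised in~\cite{BB}.
Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are the three theorems of~\cite{BB},
numbered as in the preprint of January 2015. No result of that paper is used.

\section{Nested urns and the process of partitions}

In this section we compute the law of $\Pi$ by inserting the vertices one at a
time. We begin with some notation.

Let $\p$ be the space of partitions $\eta$ of $\N$, with blocks
$\eta_1,\eta_2,\ldots$ ranked by their least elements, and with the compact
topology generated by the restrictions to the sets $[n]$. Let $D_n$ consist of
the real functions of $\eta_{\mid[n]}$. By the Stone-Weierstrass theorem,
$D_\infty=\bigcup_nD_n$ is dense in $\mathcal{C}(\p)$. For $B,C\subseteq\N$,
let $B(C)$ be the image of $C$ under the increasing enumeration of $B$,
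indices larger than $\#B$ being ignored. Replacing $\eta_i$ by the sets
$\eta_i(C)$, where $C$ runs through the blocks of $\pi\in\p$, gives a
partition denoted by $\eta\circ_i\pi$.

For $k\geq2$, start from the two blocks $[k-1]$ and $\{k\}$, and let each
$m+1>k$ in turn join the block of a uniform element of $[m]$. We write
${\bf p}_k$ for the law of the resulting partition, and
${\bf r}=\sum_{k\geq2}{\bf p}_k$.

\begin{theorem}\label{T1}
  {\rm (i)} $\Pi$ is a Feller process on $\p$.

  \noindent{\rm (ii)} Its semigroup preserves each $D_n$, and $D_\infty$ is a
  core for its generator $\G$.

  \noindent{\rm (iii)} For $f\in D_\infty$ and $\eta\in\p$,
  $$\G f(\eta)=\int_\p{\bf r}(\d\pi)\sum_i\left(f(\eta\circ_i\pi)-f(\eta)\right).$$
\end{theorem}

The transitions are described by the urn of Simon~\cite{Si}, whose relation to
$\Pi(t)$ at a fixed time is well known; see e.g.~\cite{Zh}. The {\it $t$-urn}
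on a set $B\subseteq\N$ places the elements of $B$ in increasing order. The
first one opens a block. Each later one opens a new block with probability
$1-\e^{-t}$, and otherwise joins the block of a uniformly chosen predecessor.
For a partition $\eta$ of $\N$ or of $[n]$, let $Q_t(\eta,\cdot)$ be the law
obtained by running independent $t$-urns on the blocks of $\eta$. Since small
elements are placed first,
\begin{equation}\label{restr}
\hbox{restriction to $[n]$ maps $Q_t(\eta,\cdot)$ to $Q_t(\eta_{\mid[n]},\cdot)$.}
\end{equation}

\begin{proposition}\label{P1}
  Given $\cG_s=\sigma(\Pi(r):r\leq s)$, the law of $\Pi(s+t)$ is
  $Q_t(\Pi(s),\cdot)$.
\end{proposition}

\proof Fix $0=t_0<\cdots<t_k$ and put $\alpha_j=\e^{-(t_j-t_{j-1})}$, with
$t_{k+1}=\infty$ and $\alpha_{k+1}=0$. By~\eqref{restr}, it suffices to show
that for successively finer partitions $\pi^0=\{[n]\},\pi^1,\ldots,\pi^k$ of
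$[n]$,
$$\P\left(\Pi(t_j)_{\mid[n]}=\pi^j\hbox{ for all }j\leq k\right)
=\prod_{j=1}^kQ_{t_j-t_{j-1}}(\pi^{j-1},\pi^j).$$
This is trivial for $n=1$. To extend such a sequence to $[n+1]$ is to choose a
level $j\in\{0,\ldots,k\}$ and nested blocks
$[n]=C_0\supseteq\cdots\supseteq C_j$ of $\pi^0,\ldots,\pi^j$ for $n+1$ to
join, $n+1$ being a singleton at the later levels. The left side is then
multiplied by
$$\P\left(u_{n+1}\in C_j,\ t_j<\epsilon_{n+1}\leq t_{j+1}\right)
=\left(\e^{-t_j}-\e^{-t_{j+1}}\right)\frac{\#C_j}{n},$$
and the right side by
$(1-\alpha_{j+1})\prod_{i=1}^j(\alpha_i\,\#C_i/\#C_{i-1})$. The last product
telescopes, and the two factors agree. \QED

\proofof{Theorem~\ref{T1}} Every partition of $[n]$ is a possible value of
$\Pi(1)_{\mid[n]}$, so Proposition~\ref{P1} and~\eqref{restr} give
$Q_sQ_t=Q_{s+t}$ from every starting point. By~\eqref{restr}, the contractions
$Q_t$ preserve each $D_n$, hence also $\mathcal{C}(\p)$.

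Take $f\in D_n$. For each pair $(i,k)$ with $2\leq k\leq\#(\eta_i\cap[n])$,
the urns toss a coin to decide whether the $k$-th element of $\eta_i$ opens a
block. If none does, $f$ is unchanged. Two or more do so with probability
$O(t^2)$. With probability $t+O(t^2)$, only the coin $(i,k)$ opens a block,
and the outcome on $[n]$ is then distributed as the restriction of
$\eta\circ_i\pi$, where $\pi$ has law ${\bf p}_k$. Hence, uniformly in $\eta$,
$$Q_tf(\eta)-f(\eta)=t\sum_{i\geq1}\sum_{k\geq2}\int_\p{\bf p}_k(\d\pi)
\left(f(\eta\circ_i\pi)-f(\eta)\right)+O(t^2),$$
the pairs $(i,k)$ outside the above range contributing zero. By density, the
semigroup is strongly continuous, and (i) and (iii) follow. Finally, a dense
invariant subspace of the domain is a core
\cite[Chapter 1, Proposition 3.3]{EK}. \QED

\section{The weights of the blocks}

We now count the vertices in the blocks. For $m\in\N$ and $q>-1$, set
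$(m)_q=\Gamma(m+q)/\Gamma(m)$. Then
\begin{equation}\label{poch}
(m+1)_q=\left(1+\frac qm\right)(m)_q,\qquad (m)_q\sim m^q\quad\hbox{as }m\to\infty.
\end{equation}
In particular, $(m)_q/m^q$ lies between two positive constants that depend
only on $q$.

\subsection{The root-cluster and its O.U. type process}

Recall that the Mittag-Leffler law with parameter $p\in(0,1)$ is the law on
$(0,\infty)$ with Mellin transform $\Gamma(1+q)/\Gamma(1+pq)$, $q>-1$. Its
density is classically given by
$$\frac1{\pi p}\sum_{k\geq1}\frac{(-1)^{k+1}}{k!}\,\Gamma(kp+1)\,x^{k-1}\sin(\pi kp);$$
see~\cite[Section 0.3]{Pi}. For $p=1$, it is the unit mass at $1$. We write
$\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$.

\begin{theorem}\label{T2}
  {\rm (i)} For each $t\geq0$, $n^{-\e^{-t}}N_n(t)$ converges a.s.\ to a limit
  $X_1(t)\in(0,\infty)$, which has the Mittag-Leffler law with parameter
  $\e^{-t}$:
  $$\E\left(X_1(t)^q\right)=\frac{\Gamma(1+q)}{\Gamma(1+\e^{-t}q)},\qquad q\geq0.$$

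  \noindent{\rm (ii)} $X_1$ is a Markov process with transition kernels
  $P_t(x,\cdot)=\P(x^{\e^{-t}}X_1(t)\in\cdot)$.

  \noindent{\rm (iii)} $Y=\ln X_1$ has a c\`adl\`ag version, which is of
  Ornstein-Uhlenbeck type. Namely,
  $$L(t)=Y(t)+\int_0^tY(s)\,\d s$$
  is a L\'evy process without positive jumps, and
  $\ln\E(\e^{qL(1)})=q\psi(1+q)$ for $q\geq0$.
\end{theorem}

Part (i) defines each $X_1(t)$ only up to a null set, which is why a version
has to be chosen in (iii). We shall see in Section 3.3 that the limit itself
is c\`adl\`ag.

The proof rests on the following lemma. Fix $0=t_0<t_1<\cdots<t_k$, put
$\alpha_j=\e^{-(t_j-t_{j-1})}$, and note that $N_n(t_0)=n$.

\begin{lemma}\label{L1}
  For ${\bf q}=(q_1,\ldots,q_k)\in(-1,\infty)^k$, the sequence
  $$M_n({\bf q})=\prod_{j=1}^k\frac{\big(N_n(t_j)\big)_{q_j}}
  {\big(N_n(t_{j-1})\big)_{\alpha_jq_j}},\qquad n\geq1,$$
  is a positive $(\F_n)$-martingale.
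\end{lemma}

\proof Fix $n$, write $N^j=N_n(t_j)$, and let $I_j$ be the indicator of
$\{n+1\in\Pi_1(t_j)\}$. By~\eqref{poch},
$$\frac{M_{n+1}({\bf q})}{M_n({\bf q})}
=\prod_{j=1}^k\frac{1+q_jI_j/N^j}{1+\alpha_jq_jI_{j-1}/N^{j-1}}.$$
We have $1=I_0\geq I_1\geq\cdots\geq I_k$, and
$\E(I_j\mid\F_n)=\e^{-t_j}N^j/n$ by~\eqref{join}. Dividing two consecutive
values gives
$$\E(I_j\mid\F_n,I_0,\ldots,I_{j-1})=I_{j-1}\,\alpha_jN^j/N^{j-1}.$$
So each denominator in the product is the conditional mean of its numerator.
Integrating out $I_k$, then $I_{k-1}$, and so on, we find that the product has
mean $1$ given $\F_n$. \QED

\proofof{Theorem~\ref{T2}(i) and (ii)} A positive martingale has a finite
limit a.s. Take first $k=1$ and $t_1=t>0$. In view of~\eqref{poch}, the choice
$q_1=1$ shows that $n^{-\e^{-t}}N_n(t)$ has a finite limit $X_1(t)$, and the
choice $q_1=-1/2$ shows that this limit is not zero. Of course $X_1(0)=1$.

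For general $k$, the identity $\e^{-t_j}=\alpha_j\e^{-t_{j-1}}$ makes the
powers of $n$ cancel, so that
$$M_n({\bf q})\longrightarrow\prod_{j=1}^kV_j^{q_j}\quad\hbox{a.s.},
\qquad\hbox{where}\quad V_j=\frac{X_1(t_j)}{X_1(t_{j-1})^{\alpha_j}}.$$
If all $q_j>-1/2$, then $M_n({\bf q})^2\leq c\,M_n(2{\bf q})$
by~\eqref{poch}, with $c$ depending only on ${\bf q}$ and the $t_j$. The
martingale is thus bounded in $L^2$, and its limit has mean $M_1({\bf q})$:
\begin{equation}\label{key}
\E\left(\prod_{j=1}^kV_j^{q_j}\right)
=\prod_{j=1}^k\frac{\Gamma(1+q_j)}{\Gamma(1+\alpha_jq_j)}.
\end{equation}
A Laplace transform that is finite near the origin determines the law. Hence
the $V_j$ are independent, and $V_j$ is Mittag-Leffler with parameter
$\alpha_j$. The case $k=1$ completes (i). Since
$X_1(t_k)=X_1(t_{k-1})^{\alpha_k}V_k$, and $X_1(t_1),\ldots,X_1(t_{k-1})$ are
functions of $V_1,\ldots,V_{k-1}$, we also get (ii). \QED

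\proofof{Theorem~\ref{T2}(iii)} The process $\e^tY(t)$ has the independent
increments $\e^{t_j}\ln V_j$. It is continuous in probability, because
$\E((X_1(h)-1)^2)\to0$ as $h\to0$ by (i). Any process with these two
properties has a c\`adl\`ag version \cite[Theorem 11.5]{Sa}, and we work with
this version.

Now take $t_j=jh$ with $h>0$. The variables
$\ln V_j=Y(jh)-\e^{-h}Y((j-1)h)$ are i.i.d., and with $m=\lceil t/h\rceil$
their partial sums are
$$L_h(t)=\sum_{j=1}^m\ln V_j=Y(mh)+(1-\e^{-h})\sum_{j=0}^{m-1}Y(jh).$$
As $h\to0$, the first term on the right tends to $Y(t)$ by right-continuity,
and the second tends to $\int_0^tY(s)\,\d s$ by Riemann approximation. Thus
$L$ is a pointwise limit of random walks, and has independent increments. For
$s<t$ and $q>-1/2$, \eqref{key} gives
$$\ln\E\left(\e^{q(L_h(t)-L_h(s))}\right)
=\left(\lceil t/h\rceil-\lceil s/h\rceil\right)
\ln\frac{\Gamma(1+q)}{\Gamma(1+\e^{-h}q)}\longrightarrow(t-s)\,q\psi(1+q).$$
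When $q>-1/4$, the same formula at $2q$ provides uniform integrability, so
$\ln\E(\e^{q(L(t)-L(s))})=(t-s)\,q\psi(1+q)$. Hence $L$ is a L\'evy process
with the stated exponent.

Finally, the usual series for $\psi$ gives
$$q\psi(1+q)=-\gamma q+\sum_{k\geq1}\left(\frac qk-\frac q{k+q}\right)
=-\gamma q+\int_{-\infty}^0(\e^{qx}-1-qx)\sum_{k\geq1}k\e^{kx}\,\d x.$$
Continued analytically to imaginary $q$, this is the L\'evy-Khintchine formula
for $L$. The L\'evy measure is therefore $\e^x(1-\e^x)^{-2}\d x$ on
$(-\infty,0)$, and there are no positive jumps. \QED

\subsection{The other clusters and the branching O.U. process}

We next extend the analysis to the whole partition. The {\it weight} of a
block $B$ of $\Pi(t)$ is
$$w_t(B)=\lim_{n\to\infty}n^{-\e^{-t}}\#(B\cap[n]).$$

\begin{theorem}\label{T3}
  For each $t\geq0$, a.s.\ every non-empty block $B$ of $\Pi(t)$ has a weight
  in $(0,\infty)$. The point measures $\pY_t=\sum_B\delta_{\ln w_t(B)}$ form a
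  Markov process: given $\pY_s=\sum_i\delta_{y_i}$, the measure $\pY_{s+t}$ is
  distributed as
  $$\sum_{i,j}\delta_{\e^{-t}y_i+\zeta^{(i)}_j},$$
  where the $\sum_j\delta_{\zeta_j^{(i)}}$ are independent copies of $\pY_t$.
  Moreover,
  $$\E\left(\int\e^{qy}\,\pY_t(\d y)\right)
  =\frac{(q-1)\,\Gamma(q)}{(\e^{-t}q-1)\,\Gamma(\e^{-t}q)},\qquad q>\e^t.$$
\end{theorem}

\proof We may assume $p=\e^{-t}<1$. A vertex $i\geq2$ is the least element of
a block $B$ if and only if $\epsilon_i\leq t$, an event of $\F_i$ with
probability $1-p$. On this event, \eqref{join} and~\eqref{poch} show that
$(\#(B\cap[n]))_q/(n)_{pq}$, $n\geq i$, is a martingale for each $q>-1$. As in
the proof of Theorem~\ref{T2}(i), $w_t(B)$ exists in $(0,\infty)$, and for
$q\geq0$ its conditional moment of order $q$ is the initial value
$\Gamma(1+q)/(i)_{pq}$. For $a=pq>1$, we sum over $i$ using
$(a-1)/(i)_a=1/(i)_{a-1}-1/(i+1)_{a-1}$, and obtain
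$$\E\left(\sum_Bw_t(B)^q\right)
=\frac{\Gamma(1+q)}{\Gamma(1+a)}\left(1+\frac{1-p}{a-1}\right)
=\frac{(q-1)\,\Gamma(q)}{(a-1)\,\Gamma(a)}.$$

By Proposition~\ref{P1}, the $t$-urn on $\N$ produces a copy of $\Pi(t)$, and
given $\cG_s$, the blocks of $\Pi(s+t)$ are distributed as the sets $B(C)$.
Here $B$ runs through the blocks of $\Pi(s)$, and $C$ through those of a copy
of $\Pi(t)$ drawn independently for each $B$. Since
$$\#\left(B(C)\cap[n]\right)=\#\left(C\cap[\#(B\cap[n])]\right)
\sim w_t(C)\left(w_s(B)\,n^{\e^{-s}}\right)^{\e^{-t}},$$
the weight of $B(C)$ is $w_s(B)^{\e^{-t}}w_t(C)$. The conditional law of
$\pY_{s+t}$ given $\cG_s$ is thus the announced one, and it depends only on
$\pY_s$. \QED

\subsection{Convergence at all times}

Baur and Bertoin ask, in a remark following the proof of their Theorem 2,
whether the weight of the root-cluster exists for all $t$ outside a single
null set, and whether it is c\`adl\`ag. We conclude with a positive answer,
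which we have not seen elsewhere. It is not needed for the preceding proofs.

\begin{proposition}\label{P2}
  Almost surely, $\ln N_n(t)-\e^{-t}\ln n$ converges as $n\to\infty$,
  uniformly for $t$ in compact sets. In particular, $X_1(t)$ exists in
  $(0,\infty)$ for all $t\geq0$, and $X_1$ is c\`adl\`ag.
\end{proposition}

The idea is to differentiate the one-factor martingale at $q=0$. The result is
a martingale in both $n$ and $t$, to which Doob's inequality can be applied
twice, in the manner of Cairoli~\cite{Ca}.

\medskip
\proof Put $H(m)=\sum_{1\leq i<m}1/i$ and $Z_n(t)=\e^tH(N_n(t))-H(n)$. If $I$
denotes the indicator of $\{n+1\in\Pi_1(t)\}$, then
$$Z_{n+1}(t)-Z_n(t)=\e^tI/N_n(t)-1/n.$$
By~\eqref{join}, this increment is centered given $\F_n$, and its second
moment is at most $\e^tn^{-1}\E(1/N_n(t))$. Fix $T>0$ and put $p=\e^{-T}$.
Lemma~\ref{L1} with $k=1$ and $q_1=-1/2$ gives
$\E(1/N_n(T))\leq\E(N_n(T)^{-1/2})=O(n^{-p/2})$. Summing the orthogonal
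increments, we get for some constant $c=c(T)$
$$\E\left((Z_m(T)-Z_n(T))^2\right)\leq c\,n^{-p/2},\qquad m\geq n.$$

Since $Z_1(t)=0$, we also have $\E(H(N_m(t)))=\e^{-t}H(m)$ for all $m$. By
Proposition~\ref{P1}, the law of $N_n(s+t)$ given $\cG_s$ is that of $N_m(t)$
with $m=N_n(s)$. Hence each $t\mapsto Z_n(t)$ is a c\`adl\`ag
$(\cG_t)$-martingale. Doob's $L^2$ inequality in $t$ now shows that
$$S_m=\sup_{t\leq T}|Z_m(t)-Z_n(t)|\qquad\hbox{satisfies}\qquad
\E(S_m^2)\leq4c\,n^{-p/2}.$$
By right-continuity, the supremum may be taken over a fixed countable set, so
$(S_m:m\geq n)$ is a nonnegative $(\F_m)$-submartingale. Doob's inequality in
$m$ yields $\E(\sup_{m\geq n}S_m^2)\leq16c\,n^{-p/2}$. The nonincreasing
sequence $\sup_{m,m'\geq n}\sup_{t\leq T}|Z_m(t)-Z_{m'}(t)|$ therefore tends
to $0$ a.s., and $Z_n$ converges uniformly on $[0,T]$.

Finally, $H(m)=\ln m+\gamma+o(1)$, and $N_n(t)\geq N_n(T)\to\infty$ a.s. Thus,
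uniformly on $[0,T]$,
$$\ln N_n(t)-\e^{-t}\ln n=\e^{-t}Z_n(t)-\gamma(1-\e^{-t})+o(1).$$
A uniform limit of c\`adl\`ag functions is c\`adl\`ag, and it remains to let
$T$ run through the integers. \QED

\end{document}
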